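\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dv}{div}

\title[Resolution of wild cyclic quotients]{Resolution of linear quotients by cyclic groups of order $p^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
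Let $k$ be an algebraically closed field of characteristic $p>0$, and let a cyclic group $G$ of order $p^2$ act linearly on a $k$-vector space $V$ of finite dimension.

We prove that $V/G$ has a projective log resolution, with no restriction on $p$, on $\dim V$, or on the Jordan type. More generally, this holds for locally linear actions on smooth quasi-projective varieties of finite groups with a normal cyclic Sylow $p$-subgroup of order at most $p^2$.

Two weighted blow-ups remove the wild ramification. Their discrepancies give a necessary and sufficient condition for $V/G$ to be canonical.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main theorem and applications}
Let $k$ be an algebraically closed field of characteristic $p>0$. A variety is an integral separated scheme of finite type over $k$, and a point is a closed point. Let $V$ be a $k$-vector space of finite dimension and let $G\subset\GL(V)$ be a finite group.

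When $p$ divides $|G|$, it is an open problem whether $V/G$ has a resolution of singularities. Yasuda \cite[Sections 5 and 6]{Y} and Wood and Yasuda \cite{WY} have proposed tests by which some of these quotients might be shown to have no log resolution. In this article we settle the problem for the cyclic group of order $p^2$. A simple form of the result is the following. The full statement is Theorem~\ref{thm:main}.

\begin{thm}\label{thm:intro}
Suppose that $G$ has a normal cyclic Sylow $p$-subgroup of order at most $p^2$. Then there is a projective birational morphism $Y\to V/G$ with $Y$ smooth. It is an isomorphism over the image of the locus where $G$ acts freely, and the preimage of the complement is a simple normal crossings divisor.
\end{thm}

In particular, the theorem applies to every cyclic group of order not divisible by $p^3$.

Let us recall what is known. Threefolds can be resolved by Cossart and Piltant \cite{CP}. The theorem of Mart\'inez-N\'u\~nez \cite{MN} on torus actions of complexity at most three covers $V/G$ when $\dim V\le4$. Tame quotients are resolved by Bergh \cite{B} and by Bergh and Rydh \cite{BR}. The work closest to ours is that of Fan and Li \cite{FL} on $G=\Z/p\Z$. They show that the quotient of a suitable weighted blow-up of $V$ has only tame quotient singularities; see also \cite{PRY} for the related linear $\alpha_p$-quotients. Thus the new case of Theorem~\ref{thm:intro} is that of order $p^2$. We do not settle the problem for $\Z/p^n\Z$ with $n\ge3$, or for noncyclic $p$-groups.

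There are two applications. The cyclic product $S^{p^2}/(\Z/p^2\Z)$ of any smooth quasi-projective variety $S$ has a log resolution (Corollary~\ref{cor:product}). Next, Tanno \cite[Section 4]{T} gave a sufficient condition for $V/(\Z/p^n\Z)$ to be canonical, and proved that it is necessary if a log resolution exists. Our theorem removes this hypothesis for $n=2$. We derive the criterion directly from the resolution in Corollary~\ref{cor:canonical}.

\subsection{Outline of proof}
Let $G=\langle\sigma\rangle$ have order $p^2$ and set $H=\langle\sigma^p\rangle$. We first perform the weighted blow-up of \cite{FL} for $H$, and take the quotient by $H$. Up to a torus action, the result is a smooth variety $Z_1$ on which $G/H$ acts. This action is no longer linear, so the first step cannot simply be repeated.

The main point is that the nonlinearity is confined to one coordinate, and has the same form for all $V$. Write $\delta=\sigma-1$. At each fixed point of $Z_1$, we find local coordinates on all but one of which $\sigma$ acts linearly. The remaining coordinate $X$ satisfies
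\[
\delta X=\lambda^p-(\delta^{p-1}\lambda)^{p-1}\lambda,
\]
where $\lambda$ generates a Jordan block of size $p$ (Proposition~\ref{prop:key}). We give $\delta^j\lambda$ the weight $pj+1$, and the $j$-th coordinate of any other block the weight $pj$. These weights define a canonical center. After blowing it up, the augmentation ideal of $G/H$ is principal, so the quotient is again smooth up to a torus action. What remains is tame.

We use the criterion of Kir\'aly and L\"utkebohmert \cite{KL} for regularity of invariants. The method of taking invariants along a chain of subgroups, replacing one parameter at a time by its norm, is that of Katz and Mazur \cite[Section 7.5]{KM}. As in Kondo and Yasuda \cite{KY}, the norm is an additive polynomial, which allows one to compute the residual action. Weighted blow-ups are presented by torus actions, following W\l odarczyk \cite{W}.

\subsection{Organization}
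Section~\ref{sec:principal} treats quotients by an automorphism of order $p$ with principal augmentation ideal. In Section~\ref{sec:standard}, we define standard parameters and construct the associated blow-up. Locally linear actions are defined in Section~\ref{sec:linear}, and our results are stated in Section~\ref{sec:main}. Section~\ref{sec:tame} collects what we need on tame quotients. The proofs are given in Section~\ref{sec:proof}.

\section{Automorphisms with principal augmentation ideal}
\label{sec:principal}

\subsection{}
Let $U$ be a smooth quasi-projective variety of dimension $d$, and let $\gamma$ be an automorphism of order $p$. Set $\delta=\gamma-1$, acting on functions. We have $\delta^p=0$ and
\begin{equation}\label{eq:leibniz}
\delta(fg)=\delta(f)g+f\delta(g)+\delta(f)\delta(g).
\end{equation}
The augmentation ideal $I_\gamma$ is the ideal of the fixed scheme. On a $\gamma$-stable affine open subset, it is generated by the elements $\delta f$.

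The following lemma is essentially contained in \cite{KL} and \cite[Prop.~7.5.2]{KM}. We include a proof, since the element $\xi$ will be important.

\begin{lem}\label{lem:local}
Suppose $I_\gamma=(t)$ for an invariant function $t$. Let $u$ be a fixed point and $R=\cO_{U,u}$. Let $\frm$ and $\frn$ be the maximal ideals of $R$ and $R^\gamma$.
\begin{enumerate}
\item There is $\xi\in\frm$ with $\delta\xi=t$. The $R^\gamma$-module $R$ is free with basis $1,\xi,\dots,\xi^{p-1}$. In particular, $R^\gamma$ is regular and $\frm=\frn+k\xi+\frm^2$.
\item If $\xi,y_2,\dots,y_d$ is a regular system of parameters of $R$ with all $y_i$ invariant, then $\xi^p-t^{p-1}\xi,\,y_2,\dots,y_d$ is a regular system of parameters of $R^\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $t\in\frn$. The operator $N=\delta/t$ on $R$ is $R^\gamma$-linear and satisfies $N^p=0$. By \eqref{eq:leibniz}, it induces a derivation of $R/tR$. Since $I_\gamma=(t)$, there is $y\in\frm$ such that $Ny$ is a unit. Then
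\[
N^{p-1}(y^{p-1})\equiv(p-1)!\,(Ny)^{p-1}\pmod{(y,t)},
\]
so the left hand side is an invariant unit. The element $N^{p-2}(y^{p-1})/N^{p-1}(y^{p-1})$ is sent to $1$ by $N$. Subtracting its value at $u$, we obtain $\xi$.

For $i<p$, we have $N^i\xi^i=i!$ and $N^{i+1}\xi^i=0$. Hence $1,\dots,\xi^{p-1}$ are linearly independent over $R^\gamma$. If $N^{i+1}f=0$, then $N^if$ is invariant and $f-(N^if)\xi^i/i!$ is killed by $N^i$. By induction on $i$, these elements span $R$. Regularity descends along the faithfully flat map $R^\gamma\to R$. This proves (1).

In (2), the ring $R/(y_2,\dots,y_d)$ is a discrete valuation ring with uniformizer $\xi$. Since $R/\frn R$ has length $p$, the image of $\frn R$ in this ring is $(\xi^p)$. In particular, $t$ has valuation at least $p$, so $\xi^p-t^{p-1}\xi$ has valuation exactly $p$. Thus the listed elements generate $\frn R$. They are invariant, so they generate $\frn$ by faithful flatness.
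\end{proof}

\begin{cor}\label{cor:quotient}
Suppose $I_\gamma=(r^w)$, where $w\ge1$ and $r$ is an invariant function whose zero scheme is a smooth divisor, possibly empty. Then $U/\langle\gamma\rangle$ is smooth. The quotient map is flat, and its Jacobian divisor is $w(p-1)\dv(r)$.
\end{cor}

\begin{proof}
Away from $r=0$, the quotient map is \'etale. At a fixed point, apply Lemma~\ref{lem:local} with $t=r^w$. The map $f\mapsto(Nf)(u)$ is a linear form on $\frm/\frm^2$ which kills $\frn$ and sends $\xi$ to $1$. Hence there is a system as in (2) with $y_2=r$. We have
\[
d(\xi^p-t^{p-1}\xi)\wedge dy_2\wedge\dots\wedge dy_d=-t^{p-1}d\xi\wedge dy_2\wedge\dots\wedge dy_d.\qedhere
\]
\end{proof}

\section{Standard parameters}
\label{sec:standard}
Let $Z$ be a smooth quasi-projective variety of dimension $d$. Let $\gamma$ be an automorphism of order $p$ and set $\delta=\gamma-1$.

\subsection{Definitions}
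A \emph{chain} is a sequence of functions $y,\delta y,\dots,\delta^{\ell-1}y$ with $\delta^\ell y=0$.

\begin{defn}\label{def:standard}
Let $z\in Z$ be a fixed point. A regular system of parameters at $z$ is \emph{$1$-standard} if it is a disjoint union of chains. It is \emph{$p$-standard} if it is a disjoint union of chains, called ordinary, and of $p+1$ further elements $X,\lambda,\delta\lambda,\dots,\delta^{p-1}\lambda$ such that
\begin{equation}\label{eq:special}
\delta X=\lambda^p-(\delta^{p-1}\lambda)^{p-1}\lambda.
\end{equation}
\end{defn}

We call all the chains of a $1$-standard system ordinary. Let $w\in\{1,p\}$. In a $w$-standard system, the element $\delta^jy$ of an ordinary chain has \emph{weight} $wj$. If $w=p$, then $X$ has weight $0$ and $\delta^j\lambda$ has weight $pj+1$.

For the rest of this section, we fix $w$ and assume that every fixed point has a $w$-standard system.

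\subsection{The canonical filtration}
\subsubsection{}
Let $x_1,\dots,x_d$ be a $w$-standard system at $z$, with weights $w_1,\dots,w_d$. There is a $\gamma$-stable affine neighborhood $\Spec A$ of $z$ such that the $x_i$ define an \'etale map to $\A^d$ and
\[
I_\gamma=(\delta x_1,\dots,\delta x_d).
\]
Indeed, the diagonal of an \'etale map is an open immersion, so the fixed scheme is open in the scheme defined by the $\delta x_i$. We call such a neighborhood, and any $\gamma$-stable affine open subset of it, a \emph{standard chart}.

On a standard chart, let $F^m\subset A$ be the ideal generated by the monomials in the $x_i$ of weight at least $m$. For $m\le0$ we have $F^m=A$. By Definition~\ref{def:standard}, the $\delta x_i$ have the same common zeros as the $x_i$ of positive weight. So for $m\ge1$, the zero set of $F^m$ is the fixed locus.

\subsubsection{}
We say that a sequence of ideals $A=\fra^0\supset\fra^1\supset\cdots$ is \emph{admissible} if $\fra^1$ is radical and
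\[
\fra^m\fra^n\subset\fra^{m+n},\qquad\delta(\fra^m)\subset\fra^{m+w}\qquad(m,n\ge0).
\]
(The superscripts are indices.) This notion does not depend on the generator of $\langle\gamma\rangle$, because $\gamma$ preserves each $\fra^m$ and $\gamma^a-1=\delta(1+\gamma+\dots+\gamma^{a-1})$.

\begin{lem}\label{lem:minimal}
On a standard chart, $(F^m)_{m\ge0}$ is the smallest admissible sequence.
\end{lem}

\begin{proof}
The ring $A/F^1$ is \'etale over a polynomial ring, so $F^1$ is radical. We have $\delta x_i\in F^{w_i+w}$ for all $i$. For $x_i=X$, this holds because both monomials in \eqref{eq:special} have weight at least $p$. It follows that $\delta A\subset I_\gamma\subset F^w$. Now \eqref{eq:leibniz} gives $\delta F^m\subset F^{m+w}$.

Let $(\fra^m)$ be admissible. For an ordinary chain, we have $\delta^jy\in\fra^{wj}$. If $w=p$, then $\delta X$ and $\delta^{p-1}\lambda$ lie in $\fra^1$. By \eqref{eq:special} we get $\lambda^p\in\fra^1$, hence $\lambda\in\fra^1$, hence $\delta^j\lambda\in\fra^{pj+1}$. Thus $x_i\in\fra^{w_i}$ for all $i$, and $F^m\subset\fra^m$.
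\end{proof}

\begin{cor}\label{cor:glue}
The ideals $F^m$ glue, with the unit ideal away from the fixed locus, to ideal sheaves on $Z$. They do not depend on the choice of standard systems. They are preserved by every automorphism of $Z$ that normalizes $\langle\gamma\rangle$.
\end{cor}

\begin{proof}
The intersection of two standard charts is a standard chart for each of the two systems. By Lemma~\ref{lem:minimal}, the two filtrations agree on it. This remains true if the systems are standard for different generators of $\langle\gamma\rangle$, which gives the last claim.
\end{proof}

\subsection{The weighted blow-up}\label{sec:blowup}
Let $r$ be an indeterminate. Set
\[
B=\Spec_Z\bigoplus_{m\in\Z}F^mr^{-m}.
\]
Let $B_+\subset B$ be the complement of the zero set of $\bigoplus_{m>0}F^mr^{-m}$. It is a quasi-projective variety, and the grading defines an action of $\Gm$ on it. Over the complement $Z^\circ$ of the fixed locus, it equals $Z^\circ\times\Gm$.

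Over a standard chart, put $x_i'=x_i/r^{w_i}$. By flatness, $B$ is the base change along $\Spec A\to\A^d$ of $\Spec k[r,x_1',\dots,x_d']$. Hence $B$ is smooth, with \'etale coordinates $r,x_1',\dots,x_d'$. The subset $B_+$ is the locus where some $x_i'$ with $w_i>0$ is nonzero.

Suppose that a smooth algebraic group acts on $Z$ and normalizes $\langle\gamma\rangle$. Its $k$-points preserve the $F^m$ by Corollary~\ref{cor:glue}. Therefore the group acts on $B_+$, fixing $r$ and commuting with $\Gm$. In particular, $\gamma$ acts on $B_+$.

\begin{prop}\label{prop:principal}
On $B_+$, we have $I_\gamma=(r^w)$. Hence $B_+/\langle\gamma\rangle$ is smooth.
\end{prop}

\begin{proof}
We may work over a standard chart. Since $\delta F^m\subset F^{m+w}$, we have $I_\gamma\subset(r^w)$. It remains to show that the functions $r^{-w}\delta x_i'$ have no common zero on $B_+$.

These functions include $(\delta^jy)'$ for every ordinary chain and every $j\ge1$. This is enough if $w=1$. If $w=p$, they also include $(\delta^j\lambda)'$ for $1\le j\le p-1$, and
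\[
r^{-p}\delta X=(\lambda')^p-r^{p(p-1)^2}\big((\delta^{p-1}\lambda)'\big)^{p-1}\lambda'.
\]
So $\lambda'$ also vanishes at a common zero, which therefore lies outside $B_+$. The last claim follows from Corollary~\ref{cor:quotient}.
\end{proof}

\section{Locally linear actions}
\label{sec:linear}

\subsection{}
Let a finite group $P$ act on a smooth variety $M$. We write $P_x$ for the stabilizer of a point $x$, and $\frm_x$ for the maximal ideal of $\cO_{M,x}$.

\begin{defn}
The action is \emph{locally linear} if, for every $x$, there is a $P_x$-stable $k$-subspace of $\frm_x$ that maps isomorphically onto $\frm_x/\frm_x^2$.
\end{defn}

\subsection{Examples: linear actions and permutations}\label{sec:examples}
A linear action on a vector space is locally linear. One takes the affine linear functions that vanish at $x$.

Let $S$ be a smooth variety and let $P$ act on $S^n$ by permuting the factors. Given $x=(x_1,\dots,x_n)$, choose a regular system of parameters at each point of the set $\{x_1,\dots,x_n\}\subset S$. The pullbacks by the corresponding projections form a regular system of parameters at $x$, which $P_x$ permutes. So this action is locally linear as well.

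\section{Main Theorem and its applications}
\label{sec:main}

\subsection{}
\begin{thm}\label{thm:main}
Let a finite group $G$ act faithfully on a smooth quasi-projective variety $M$. Suppose that $G$ has a normal cyclic Sylow $p$-subgroup $P$ of order at most $p^2$, whose action is locally linear. Let $M^\circ\subset M$ be the locus where $G$ acts freely.

Then there is a projective birational morphism $f:Y\to M/G$ such that $Y$ is smooth, $f$ is an isomorphism over $M^\circ/G$, and $Y\setminus f^{-1}(M^\circ/G)$ is a simple normal crossings divisor.
\end{thm}

By Section~\ref{sec:examples}, this implies Theorem~\ref{thm:intro} and the following corollary.

\begin{cor}\label{cor:product}
For any smooth quasi-projective variety $S$, the quotient of $S^{p^2}$ by the cyclic permutations of the factors has a projective log resolution.
\end{cor}

\subsection{Application: canonical singularities}\label{sec:application}
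Let $P\subset\GL(V)$ be cyclic of order $p^2$. Let $m_1,m_2,\dots$ be the sizes of the Jordan blocks of a generator. Set
\[
D_0=\sum_i\sum_{j=0}^{m_i-1}\big(j-p\lfloor j/p\rfloor\big),\qquad
D_1=\sum_i\sum_{j=0}^{m_i-1}\lfloor j/p\rfloor,
\]
and
\[
a_1=D_1-(p-1),\qquad a_2=pD_0+(p^2-p+1)D_1-(p^3-p).
\]

\begin{cor}\label{cor:canonical}
Suppose that $P$ contains no pseudo-reflection. Then $V/P$ is canonical if and only if $a_1>0$ and $a_2>0$. It is log canonical if and only if $a_1\ge0$ and $a_2\ge0$.
\end{cor}

A criterion for log canonicity, and a sufficient condition for canonicity, were obtained in \cite{T} by motivic integration. We prove the corollary in Section~\ref{sec:discrepancy}.

\section{Tame quotients}
\label{sec:tame}

\subsection{Torus quotients}
Let a torus $T$ act on a quasi-projective variety $Z$. We call an invariant affine morphism $q:Z\to\overline Z$ to a quasi-projective variety a \emph{neat quotient} if the following hold.
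\begin{enumerate}
\item[(i)] $\cO_{\overline Z}=(q_*\cO_Z)^T$.
\item[(ii)] Locally on $\overline Z$, the algebra $q_*\cO_Z$ has homogeneous units whose degrees span a subgroup of finite index in the character group of $T$.
\end{enumerate}

In this case, locally on $\overline Z$, there is an equivariant map $Z\to T/\mu$ for some finite subgroup scheme $\mu\subset T$. Then $[Z/T]=[Z_0/\mu]$, where $Z_0$ is the fiber over the identity. Hence $[Z/T]$ is a separated tame stack with coarse space $\overline Z$.

\begin{lem}\label{lem:neat}
Let $q:Z\to\overline Z$ be a neat quotient.
\begin{enumerate}
\item If a finite group $K$ acts on $Z$ and commutes with $T$, then $Z/K\to\overline Z/K$ is a neat quotient.
\item In the setting of Section~\ref{sec:blowup}, suppose that $T$ commutes with $\gamma$. Then $B_+$ has a neat quotient by $T\times\Gm$, which is projective over $\overline Z$.
\end{enumerate}
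\end{lem}

\begin{proof}
In (1), only (ii) needs proof. For $\chi$ in a subgroup of finite index, the degree $\chi$ part of $q_*\cO_Z$ is a line bundle whose local generators are units. It is trivial near any given $K$-orbit in $\overline Z$. The norms of generators give the required units.

For (2), consider $\Proj_{\overline Z}\bigoplus_{m\ge0}(q_*F^m)^T$. The graded algebra is of finite type, so this scheme is projective over $\overline Z$. Over a small affine open subset of $\overline Z$, the variety $B_+$ is covered by the affine subsets $\{gr^{-m}\ne0\}$, where $m>0$ and $g\in F^m$ is homogeneous for $T$. By (ii), we may replace $g$ by a power of $g$ times a unit, and so assume that $g$ is $T$-invariant. The ring of $T\times\Gm$-invariants of this subset is then the corresponding chart of the $\Proj$. The unit $gr^{-m}$ and the units coming from $Z$ give (ii).
\end{proof}

\subsection{Destackification}
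We recall the following theorem. For diagonalizable stabilizers it is \cite[Thm 1.2]{B}, and in general it is due to \cite{BR}. The former suffices for Theorem~\ref{thm:main} when $G/P$ is abelian.

\begin{thm}[Bergh, Bergh--Rydh]\label{thm:bergh}
Let $\cY$ be a smooth tame stack of finite type over $k$ with generically trivial stabilizers, and let $E$ be an ordered simple normal crossings divisor on it. There is a morphism $(\cY',E')\to(\cY,E)$ with the following properties.
\begin{enumerate}
\item It is a composite of blow-ups along smooth centers having normal crossings with the boundary, and of root stacks along components of the boundary. At each step, the new boundary is the reduced preimage of the old boundary and the center.
\item The coarse space $Y$ of $\cY'$ is smooth. The image of $E'$ in $Y$ is a simple normal crossings divisor, and $\cY'$ is a root stack of $Y$ along its components.
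\item The construction commutes with pullback by smooth stabilizer preserving morphisms.
\end{enumerate}
\end{thm}

Suppose that an open substack of $\cY\setminus E$ is a scheme. Its map to $\Spec k$ is smooth and stabilizer preserving, so by (3) no center meets it.

We also note that $Y$ is projective over the coarse space of $\cY$, provided the latter is quasi-projective. Indeed, a root stack does not change the coarse space. If $\pi$ is the coarse map of a tame stack, the blow-up of an ideal $\mathcal I$ has coarse space $\Proj\bigoplus_m\pi_*\mathcal I^m$.

\section{Proof of Main Theorem}
\label{sec:proof}

\subsection{}
We use the notation of Theorem~\ref{thm:main}. We assume that $P=\langle\sigma\rangle$ has order $p^2$. (If $|P|=p$, one omits the second blow-up below. If $|P|=1$, one omits both.) Set
\[
\tau=\sigma^p,\qquad H=\langle\tau\rangle,\qquad\Delta=\sigma-1.
\]
Then $\Delta^p=\tau-1$, and $H$ is normal in $G$.

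\subsection{The first blow-up}
Let $x\in M$ be fixed by $\tau$. By local linearity, a Jordan basis for $\tau$ gives a $1$-standard system at $x$. We apply Section~\ref{sec:blowup} to $(M,\tau)$ with $w=1$. We write $U_1$ for $B_+$ and $s$ for the indeterminate $r$.

The group $G\times\Gm$ acts on $U_1$. The function $s$ is $G$-invariant, and $I_\tau=(s)$. Set
\[
Z_1=U_1/H.
\]
This is a smooth variety with an action of $G/H\times\Gm$. The divisor $s=0$ on $Z_1$ is smooth, because it is flatly covered by the divisor $s=0$ on $U_1$. The automorphism $\sigma$ of $Z_1$ has order $p$.

\subsection{The residual action}
\begin{prop}\label{prop:key}
Every point of $Z_1$ fixed by $\sigma$ has a $p$-standard system of parameters for $\sigma$ in which $\Delta^{p-1}\lambda=s$.
\end{prop}

\begin{proof}
Let $z$ be such a point and let $u\in U_1$ lie above it. The stabilizer $P_u$ maps onto $P/H$. As $P$ is cyclic, $P_u=P$. In particular, $s(u)=0$. Let $R=\cO_{U_1,u}$, so that $\cO_{Z_1,z}=R^H$. Let $\frm$ and $\frn$ be the maximal ideals of $R$ and $R^H$. Note that $\Delta R\subset\frm$.

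\emph{Step 1: the cotangent space of the exceptional divisor.}
The image of $u$ in $M$ is fixed by $P$. By local linearity, it has a regular system of parameters
\[
x_{i,j}=\Delta^jx_i\quad(0\le j<m_i),\qquad\Delta^{m_i}x_i=0.
\]
This system is $1$-standard for $\tau$, and $x_{i,j}$ has weight $\lfloor j/p\rfloor$. So $s$ and the functions $y_{i,j}=x_{i,j}/s^{\lfloor j/p\rfloor}$ are \'etale coordinates at $u$. Setting $y_{i,j}=0$ for $j\ge m_i$, we have
\begin{equation}\label{eq:action}
\Delta y_{i,j}=\begin{cases}y_{i,j+1}&\text{if }p\nmid j+1,\\ s\,y_{i,j+1}&\text{if }p\mid j+1,\end{cases}
\qquad\Delta^py_{i,j}=s\,y_{i,j+p}.
\end{equation}

Consider $C=\frm/(\frm^2+sR)$. It has a basis given by the $y_{i,j}-y_{i,j}(u)$. By \eqref{eq:action}, it is a module over $\Lambda=k[\Delta]/(\Delta^p)$. It is a direct sum of cyclic modules, one for each value of $(i,\lfloor j/p\rfloor)$.

Such a summand is free, except when $p\nmid m_i$ and $\lfloor j/p\rfloor=\lfloor m_i/p\rfloor$. In this exceptional case, we call the parameter $y_{i,j}-y_{i,j}(u)$ \emph{short}. By \eqref{eq:action}, the short parameters form chains for $\Delta$. They are also $H$-invariant, since $j+p\ge m_i$. Let $C'\subset C$ be their span. Then $C/C'$ is a free $\Lambda$-module.

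\emph{Step 2: invariant generators.}
By Lemma~\ref{lem:local}, there is $\xi\in\frm$ with $\Delta^p\xi=s$. Let $N=\Delta^p/s$. By \eqref{eq:leibniz} for $\tau$, the formula $\nu(g)=(Ng)(u)$ defines a linear form on $C$. We have $\nu(\xi)=1$ and $\nu(\frn)=0$. Since $\frm=\frn+k\xi+\frm^2$, the kernel of $\nu$ is exactly the image of $\frn$.

In particular, $\nu(C')=0$. Moreover, $\nu(\Delta C)=0$, because $N$ commutes with $\Delta$ and $\Delta R\subset\frm$. So $\nu$ is a linear form on $C/(C'+\Delta C)$. We complete $\xi$ to a $k$-basis of this space by elements of the kernel of $\nu$, and represent them by $z_1,\dots,z_b\in\frn$. By Nakayama's lemma, $\xi,z_1,\dots,z_b$ is a $\Lambda$-basis of $C/C'$. It follows that
\[
\xi,\ \Delta\xi,\ \dots,\ \Delta^{p-1}\xi,\ \Delta^p\xi=s,\qquad\Delta^jz_l\quad(1\le l\le b,\ 0\le j<p),
\]
together with the short parameters, form a regular system of parameters of $R$.

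\emph{Step 3: passing to the quotient.}
Set $\lambda=\Delta\xi$. Then $\Delta^{p-1}\lambda=s$ and $\Delta^p\lambda=\Delta s=0$. Thus every parameter other than $\xi$ is $H$-invariant. By Lemma~\ref{lem:local}(2), replacing $\xi$ by
\[
X=\xi^p-s^{p-1}\xi
\]
gives a regular system of parameters of $R^H$. Since $\Delta^pz_l=0$, the $\Delta^jz_l$ form chains. Finally, $\sigma\xi=\xi+\lambda$ and $\sigma s=s$, so $\Delta X=\lambda^p-s^{p-1}\lambda$. This is \eqref{eq:special}.
\end{proof}

\subsection{The second blow-up}
By Proposition~\ref{prop:key}, we may apply Section~\ref{sec:blowup} to $(Z_1,\sigma)$ with $w=p$. We write $U_2$ for $B_+$. The group $G/H\times\Gm^2$ acts on $U_2$, and $I_\sigma=(r^p)$. Hence
\[
Z_2=U_2/\langle\sigma\rangle
\]
is a smooth variety with an action of $G/P\times\Gm^2$.

In each of the standard systems above, $s$ is a parameter of weight $p^2-p+1$. So
\[
s'=s/r^{p^2-p+1}
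\]
is a regular function on $U_2$. Over a standard chart, $r$ and $s'$ belong to a system of \'etale coordinates. Away from the fixed locus of $Z_1$, the function $r$ is a unit and the divisor $s'=0$ is smooth. Thus $rs'=0$ is a simple normal crossings divisor on $U_2$. Both functions are $G$-invariant and homogeneous for $\Gm^2$. Since $U_2\to Z_2$ is faithfully flat, they also define a simple normal crossings divisor on $Z_2$.

\subsection{}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[
\cY=[Z_2/(G/P\times\Gm^2)].
\]
This is a smooth stack. Let $E_1$ and $E_2$ be the divisors $s'=0$ and $r=0$ on it.

We apply Lemma~\ref{lem:neat} successively to $U_1$, $Z_1$, $U_2$ and $Z_2$, starting with the trivial torus acting on $M$. We obtain neat quotients with
\[
\overline Z_1=\overline U_1/H,\qquad\overline Z_2=\overline U_2/\langle\sigma\rangle,
\]
and projective morphisms $\overline U_1\to M$ and $\overline U_2\to\overline Z_1$. As $|G/P|$ is prime to $p$, the stack $\cY$ is tame, with coarse space $\overline Z_2/(G/P)$. This space is quasi-projective and proper over $M/G$, hence projective over $M/G$.

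Over $M^\circ/G$, we have $Z_2=(M^\circ/P)\times\Gm^2$. So $\cY\to M/G$ is an isomorphism over $M^\circ/G$, and this open substack does not meet $E_1\cup E_2$.

Apply Theorem~\ref{thm:bergh} to $(\cY,E_1+E_2)$. We obtain a smooth variety $Y$, projective over $M/G$, which contains $M^\circ/G$ as an open subset disjoint from the image of $E'$. Conversely, $\cY'\setminus E'$ has trivial stabilizers and is an open substack of
\[
\cY\setminus(E_1\cup E_2)=[(M\setminus M^H)/G].
\]
So it is contained in $M^\circ/G$. Therefore the complement of $M^\circ/G$ in $Y$ is the image of $E'$, which is a simple normal crossings divisor.
\end{proof}

\subsection{Discrepancies}\label{sec:discrepancy}
\begin{proof}[Proof of Corollary~\ref{cor:canonical}]
Take $M=V$ and $G=P$. The form $\bigwedge dx_{i,j}$ is invariant, and $V\to V/P$ is \'etale in codimension one. So it descends to a generator $\eta$ of the canonical sheaf of $V/P$.

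We compute the divisor of $\eta$ on $\cY$. The degrees of $s$ and $r$ form a basis of the character group of $\Gm^2$. Hence $(ds/s)\wedge(dr/r)$ induces the invariant volume form on the fibers of the torsor $Z_2\to\cY$. So the pullback of $\dv(\eta)$ to $Z_2$ is the divisor of
\[
\eta\wedge\frac{ds}{s}\wedge\frac{dr}{r}.
\]

On $U_1$, the form $\eta\wedge ds/s$ has divisor $(D_1-1)\dv(s)$. By Corollary~\ref{cor:quotient}, its divisor on $Z_1$ is $(D_1-p)\dv(s)$.

In the standard system of Proposition~\ref{prop:key}, the lengths of the chains, including that of $\lambda$, are the dimensions of the cyclic summands of $C$. So the sum of the weights is $pD_0+p$. Hence on $U_2$, our form has order $D_1-p$ along $s'=0$ and order
\[
(pD_0+p-1)+(p^2-p+1)(D_1-p)
\]
along $r=0$. Passing to $Z_2$ lowers the latter by $p(p-1)$. We find
\[
\dv_{\cY}(\eta)=(a_1-1)E_1+(a_2-1)E_2.
\]

Both divisors are nonempty. Indeed, some $m_i$ exceeds $p$. The point of $U_1$ where $y_{i,p}=1$ and all the other coordinates vanish is fixed by $\sigma$, by \eqref{eq:action}. Above its image in $Z_1$, there are points of $U_2$ with $r=s'=0$ and $\lambda'\ne0$.

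For a boundary component, call the order of $\eta$ plus one its log discrepancy. We follow these numbers through the steps of Theorem~\ref{thm:bergh}. Suppose that a center of codimension $c$ lies on exactly $e\le c$ boundary components. The log discrepancy of the exceptional divisor is then the sum of theirs, plus $c-e$. Taking an $n$-th root of a component multiplies its log discrepancy by $n$, and this also applies to the root stack $\cY'\to Y$.

Therefore, if $a_1$ and $a_2$ are positive (resp.\ nonnegative), so are all the log discrepancies on the log resolution $Y$. Conversely, positive multiples of $a_1$ and $a_2$ occur among them. Since the canonical divisor of $V/P$ is Cartier, log discrepancies over $V/P$ are integers, and log terminal is equivalent to canonical. This proves the claim.
\end{proof}

\end{document}
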